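\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\jj}{\mathbf j}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Scattering with large persistent noise]{Scattering for stochastic nonlinear Schr\"odinger equations with large persistent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
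We prove almost sure scattering for defocusing nonlinear Schr\"odinger equations on $\R^d$, $d\ge3$, driven by a spatially localized linear multiplicative noise which need be neither small nor decaying in time. In the energy space, the result covers all exponents from the mass-critical to the energy-critical one, and non-conservative as well as conservative noise. For conservative noise we also treat the mass-critical equation with arbitrary $L^2$ data, and we obtain an exponential moment for the scattering norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the behavior as $t\to\infty$ of solutions to the defocusing equation
\begin{equation}\label{eq}
 i\,dX=\Delta X\,dt-F(X)\,dt-i\mu X\,dt+i\sum_{k=1}^N XG_k\,d\beta_k,\qquad X(0)=X_0,
\end{equation}
on $\R^d$. We always assume that $d\ge3$ and $F(X)=|X|^{\alpha-1}X$ with $1<\alpha\le 1+4/(d-2)$.

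The $\beta_k$ are independent real Brownian motions on a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\PP)$ with the usual conditions, and the stochastic integrals are It\^o integrals. The coefficients are
\[
 G_k(t,x)=g_k(t)\phi_k(x),\qquad \mu=\frac12\sum_{k=1}^N|G_k|^2 .
\]
If all $\phi_k$ are purely imaginary, the noise is called conservative, and the mass $|X(t)|_2^2$ is constant. In general the mass is a martingale, as in the theory of continuous quantum measurement \cite{BG09}.

Global well-posedness for subcritical exponents is proved in \cite{BD03,BRZ14,BRZ16}. Zhang \cite{Z23} settled the mass-critical case, and the energy-critical case for $d\le6$. For $d>6$ his result assumes an a priori bound on the energy.

Without noise, all $H^1$ solutions scatter if $1+4/d\le\alpha\le1+4/(d-2)$. See \cite{GV85,TVZ07} for the interior of this range, \cite{CKSTT08,RV07,V07} for the upper endpoint, and \cite{D12} for the lower endpoint, where $L^2$ data are allowed.

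For \eqref{eq}, Herr, R\"ockner and Zhang \cite{HRZ19} proved scattering in $H^1$ when the noise has finite quadratic variation, i.e., $g_k\in L^2(\R^+)$, and $\max\{2,1+4/d\}\le\alpha\le1+4/(d-2)$. At the upper endpoint they assumed global existence. Under faster time decay they also treated the pseudo-conformal space. The critical exponents were studied further in \cite{Z23}, and jump noise in \cite{LXYZ26}, again for $g_k\in L^2(\R^+)$. A different regime, in which a strong spatially constant non-conservative noise damps the nonlinearity with high probability, is considered in \cite{HRZ19,SZZ25}.

Much less is known for localized noise of infinite quadratic variation. The nonlinear results we are aware of concern conservative noise and the mass-critical equation in $d=3$. Fan and Zhao \cite{FZ20} allow $g_k(t)=\langle t\rangle^{-\gamma}$ with any $\gamma>0$. Fan, Xu and Zhao \cite{FXZ23}, following the linear study \cite{FX18}, allow $g_k\equiv1$ if the profile is a Schwartz function multiplied by a constant that is small in terms of the mass. They point out that their method is perturbative and does not reach large noise.

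Here we remove both the time decay and the smallness, in the whole range $1+4/d\le\alpha\le1+4/(d-2)$ and in all dimensions $d\ge3$. Let $\jx=(1+|x|^2)^{1/2}$. Our standing assumption is the following.
\begin{itemize}
\item[(A0)] The $g_k$ are real predictable processes with $|g_k|\le1$. The $\phi_k\in C^\infty(\R^d;\mathbb C)$ satisfy $|x|^2|\partial^\gamma\phi_k(x)|\to0$ as $|x|\to\infty$ for every $\gamma\neq0$, and for some $\delta\in(0,1]$ and $C<\infty$,
\begin{equation}\label{decay}
 |\phi_k(x)|+\jx|\nabla\phi_k(x)|\le C\jx^{-1-\delta}.
\end{equation}
\end{itemize}
The size of $\phi_k$ is arbitrary, so any bounded amplitudes can be normalized in this way.

We write $|\cdot|_2$ and $\langle u,v\rangle=\int u\ol v\,dx$ for the norm and inner product of $L^2$, and set
\[
 U(t)=e^{-it\Delta},\qquad 2^*=\frac{2d}{d-2},\qquad p=2+\frac4d .
\]
For an interval $I$ let $S^0(I)=L^\infty(I;L^2)\cap L^2(I;L^{2^*})$, $S^1(I)=\{u:u,\nabla u\in S^0(I)\}$, and
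\[
 Z(I)=L^{\frac{(d+2)(\alpha-1)}2}(I\times\R^d).
\]
The $S^0$ norm controls all admissible Strichartz norms, and $S^1\subset Z$ if $\alpha\ge1+4/d$.

An $H^1$- (resp.\ $L^2$-) solution is a continuous adapted process in that space which satisfies the integrated form of \eqref{eq} in $H^{-1}$ (resp.\ $H^{-2}$). We use the following facts, valid under (A0); see \cite[Theorem 1.2]{HRZ19}, \cite{BRZ16} and \cite[Section 2]{Z23}.

For $X_0\in H^1$ there is a unique maximal $H^1$-solution. Its lifetime $\tau^*$ is the increasing limit of bounded stopping times $T_n$ such that $X\in C([0,T_n];H^1)$ and $\|X\|_{S^1(0,T_n)}\in L^\infty(\Omega)$. One has $\tau^*=\infty$ a.s.\ if $\alpha<1+4/(d-2)$, and also if $\alpha=1+4/(d-2)$ and $\|X\|_{Z(0,\tau^*)}<\infty$ a.s. For $\alpha=1+4/d$ and $X_0\in L^2$ there is a unique global $L^2$-solution, with $X\in S^0(0,T)$ and $\jx^{-1}X\in L^2(0,T;H^{1/2})$ a.s.\ for all $T<\infty$.

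The It\^o correction to the momentum balance is given by the force field
\[
 b(t,x):=\sum_{k=1}^N\Im\big(G_k\nabla\ol{G_k}\big)(t,x).
\]
In the energy space we also assume:
\begin{itemize}
\item[(A1)] At least one of the following holds.
\begin{itemize}
\item[(a)] $b\equiv0$.
\item[(b)] There are non-random Borel functions $g_k^0:\R^+\to[-1,1]$ such that, for all $k$ and $\ve>0$, the set $\{t:|g_k(t)-g_k^0(t)|>\ve\}$ has finite measure a.s.
\end{itemize}
\end{itemize}
Condition (a) holds for all amplitudes $g_k$ if the noise is conservative, or more generally if each $\phi_k$ is a complex multiple of a real function. Condition (b) holds for all complex profiles $\phi_k$ if the $g_k$ are deterministic, in particular if $g_k\equiv1$. It also holds if $g_k\in L^2(\R^+)$ a.s.

\begin{theorem}\label{ThmH1}
Let $d\ge3$, $\alpha\in[1+4/d,1+4/(d-2)]$ and $X_0\in H^1$. Assume (A0) and (A1). Then $\PP$-a.s.\ the solution to \eqref{eq} is global, $X\in S^1(\R^+)$, and there is $X_+\in H^1$ such that
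\begin{equation}\label{scat}
 \lim_{t\to\infty}|e^{it\Delta}X(t)-X_+|_{H^1}=0 .
\end{equation}
\end{theorem}

The main step is to show that the noise supplies only a finite amount of energy, although it acts forever. This is true for all exponents.

\begin{theorem}\label{ThmLED}
Let $d\ge3$, $\alpha\in(1,1+4/(d-2)]$ and $X_0\in H^1$. Assume (A0) and (A1). Then $\PP$-a.s.\ $\sup_{t<\tau^*}|X(t)|_{H^1}<\infty$ and
\[
 \int_0^{\tau^*}\!\!\int\jx^{-1-\delta}\big(|\nabla X|^2+\jx^{-2}|X|^2+|X|^{\alpha+1}\big)\,dx\,dt<\infty .
\]
\end{theorem}

Our last result removes the smallness assumption from the main theorem of \cite{FXZ23}. It also includes the endpoint Strichartz norm, which was left open there.

\begin{theorem}\label{ThmL2}
Let $d\ge3$, $\alpha=1+4/d$ and $X_0\in L^2$. Assume (A0) and $\Re\phi_k=0$ for all $k$. There are $c,C>0$, depending only on $d$, $|X_0|_2$ and the $\phi_k$, such that
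\[
 \E\exp\Big(c\int_0^\infty\!\!\int|X|^{2+\frac4d}\,dx\,dt\Big)+\E\|X\|_{S^0(\R^+)}^2\le C .
\]
Moreover, $e^{it\Delta}X(t)$ converges in $L^2$ as $t\to\infty$, a.s.\ and in $L^q(\Omega;L^2)$ for every $q<\infty$.
\end{theorem}

\begin{remark}
If $g_k\in L^2(\R^+)$, the rescaling factor in \cite[Theorem 1.5(i)]{HRZ19} tends to $1$ in $W^{1,\infty}$, so the conclusion there is equivalent to \eqref{scat}. Theorem \ref{ThmH1} needs neither the condition $\alpha\ge2$ of \cite{HRZ19} nor the energy bound assumed in \cite{Z23} for $d>6$. On the other hand, those papers allow locally bounded $g_k$, non-zero limits of $\phi_k$ at infinity, and the slightly slower decay $\nabla\phi_k=o(|x|^{-2})$. For persistent noise, \eqref{scat} requires some localization: if $N=1$ and $G_1\equiv i$, then $X$ is a deterministic solution multiplied by $e^{i\beta_1(t)}$.
\end{remark}

\begin{remark}
We do not know whether (A1) can be dropped. The case left open is that of random amplitudes, not asymptotically deterministic, together with $b\not\equiv0$. We also do not prove scattering in the pseudo-conformal space, or for $L^2$ data with non-conservative noise.
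\end{remark}

We now describe the proofs. The expected energy gain is at most a constant times the expected space-time integral $K$ of the local energy. If $b\equiv0$, a Morawetz identity of Lin--Strauss type \cite{LS78} bounds $K$ by the square root of the expected energy. Hence $K\le C(1+K)^{1/2}$, however large the noise is.

If $b\not\equiv0$, the force may be strongly attractive, and this argument fails. We then suppose that $K$ is unbounded and study time integrals divided by $K$. Using the mass martingale and a quartic Morawetz functional, we show that the nonlinearity is negligible in these averages. A localized version of the density matrix $\E(X\otimes X)$ therefore almost solves a Lindblad equation. Its entropy can increase only by the flux through a large sphere, times a logarithm, and this product is small for suitable radii. Small entropy production makes the averaged state stationary under the free flow, which contradicts dispersion.

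Averaged density matrices were used for Markovian potentials in \cite{P85,BS19}, and scattering for Lindblad equations is studied in \cite{FFFS17}. Entropy production for such equations is classical \cite{S78}. The lower bound for it that we use is the skew information of \cite{WY63}.

Theorem \ref{ThmH1} follows from Theorem \ref{ThmLED} by comparison with the deterministic flow at late times, in the spirit of \cite{HRZ19,OO20,Z23}. For Theorem \ref{ThmL2} there is no energy. Instead, we change the measure so as to suppress the noise whenever the local mass is not small, and remove what is left of it at those times by the rescaling transformation of \cite{BRZ14}. Then $X$ follows the deterministic solution with a probability bounded below in terms of the mass, and this can be iterated.

Sections \ref{SecLED}, \ref{SecH1} and \ref{SecL2} contain the proofs of Theorems \ref{ThmLED}, \ref{ThmH1} and \ref{ThmL2}, respectively. Section \ref{SecStr} provides the linear estimates, including global Strichartz estimates for large conservative noise. The It\^o formulas and a deterministic stability lemma are proved in the Appendix.

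\section{Energy bound and local energy decay}\label{SecLED}

Let $B_R=\{|x|<R\}$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Let $\Pi_\ve$ be convolution with a standard even non-negative mollifier supported in $B_\ve$. For the maximal $H^1$-solution put
\[
 \rho=|X|^2,\qquad \jj=\Im(X\nabla\ol X),\qquad \ee=|\nabla X|^2+\jx^{-2}|X|^2+|X|^{\alpha+1},
\]
\[
 \ee_R=\int_{B_R}\ee\,dx,\qquad \ell=\int\jx^{-1-\delta}\ee\,dx,\qquad H=\frac12|\nabla X|_2^2+\frac1{\alpha+1}|X|_{L^{\alpha+1}}^{\alpha+1}.
\]

\begin{lemma}\label{LemIto}
Let $w\in W^{1,\infty}$ be real, and let $a$ be real and smooth with bounded derivatives of orders $1$ to $4$. Set $m_w=\int w\rho\,dx$, $\mathcal M_a=\int\nabla a\cdot\jj\,dx$ and
\[
 \mathcal B_a=\int\Big(2\Re\big(D^2a\,\nabla X\cdot\nabla\ol X\big)-\frac12\Delta^2a\,\rho+\frac{\alpha-1}{\alpha+1}\Delta a\,|X|^{\alpha+1}\Big)dx .
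\]
On each $[0,T_n]$ we have, with a martingale $\mathcal R$,
\begin{align}
 dm_w&=2\int\nabla w\cdot\jj\,dx\,dt+2\sum_k\int w\Re G_k\,\rho\,dx\,d\beta_k,\label{Itom}\\
 d\mathcal M_a&=\Big(\mathcal B_a+\int\nabla a\cdot b\,\rho\,dx\Big)dt+\sum_k\int\nabla a\cdot(2\Re G_k\,\jj-\rho\nabla\Im G_k)\,dx\,d\beta_k,\label{ItoM}\\
 dH&=\int\Big(\frac12\sum_k|\nabla G_k|^2\rho+b\cdot\jj+\frac{\alpha-1}2\sum_k(\Re G_k)^2|X|^{\alpha+1}\Big)dx\,dt+d\mathcal R.\label{ItoH}
\end{align}
\end{lemma}

The proof is in the Appendix. By \eqref{decay} we have $|b|\le C\jx^{-3-2\delta}$, and the drift in \eqref{ItoH} is bounded by $C\ell$.

\begin{lemma}\label{LemMor}
Assume (A0). There are $r_0\geq 1$ and $C$, depending only on $X_0$, $d$, $\alpha$ and the $\phi_k$, with the following property. Let $\tau$ be a stopping time with $\tau\le T_n$ for some $n$, and set
\[
 K=1+\E\int_0^\tau\ell\,dt,\qquad Q=\E\int_0^\tau\!\!\int_{B_{r_0}}\rho\,dx\,dt,\qquad D_R=\E\int_0^\tau\ee_R\,dt .
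\]
Then, for all $R\ge1$,
\[
 \E H(\tau)\le CK,\qquad D_R\le C(RK^{1/2}+Q),\qquad K\le C(1+Q).
\]
If $b\equiv0$, then $K\le C$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ItoH}. Take $a=(R^2+|x|^2)^{1/2}$. Then
\[
 |\nabla a|\le\min\{1,|x|/R\},\qquad D^2a\ge R^2a^{-3},
\]
\begin{equation}\label{bilap}
 -\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)R^2}{a^5}+\frac{15R^4}{a^7}.
\end{equation}
So all three integrands in $\mathcal B_a$ are non-negative. By Hardy's inequality for $\chi_RX$,
\[
 \ee_R\le C\int_{B_{2R}}\big(|\nabla X|^2+R^{-2}\rho+|X|^{\alpha+1}\big)dx\le CR\,\mathcal B_a .
\]
Since $\E|X(\tau)|_2^2=|X_0|_2^2$, we have $\E|\mathcal M_a(\tau)|+|\mathcal M_a(0)|\le CK^{1/2}$. Thus \eqref{ItoM} gives
\begin{equation}\label{DR}
 D_R\le CRK^{1/2}+C\,\E\int_0^\tau\!\!\int\min\{R,|x|\}\,|b|\,\rho\,dx\,dt .
\end{equation}
Let $S=\sup_{R\ge1}D_R/(RK^{1/2}+Q)$, which is finite because $\tau\le T_n$. For dyadic $r_0$, the last term in \eqref{DR} is at most
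\[
 CQ+C\sum_{r>r_0\text{ dyadic}}r^{-2\delta}\min\{1,R/r\}D_r\le CQ+Cr_0^{-2\delta}S\,(RK^{1/2}+Q),
\]
with $C$ independent of $r_0$. Taking $r_0$ large gives $S\le C$. Finally,
\[
 K\le1+C\sum_{R\ge1\text{ dyadic}}R^{-1-\delta}D_R\le1+C(K^{1/2}+Q),
\]
so $K\le C(1+Q)$. If $b\equiv0$, then by \eqref{DR} this last computation holds without $Q$.
\end{proof}

We now turn to case (b) of (A1). Let $\vartheta=\sum_k|g_k-g_k^0|$ and $V_j(t)=|\{s\le t:\vartheta(s)>1/j\}|$ for $j\ge1$. Each $V_j(\infty)$ is finite a.s. Hence there is a summable sequence of numbers $c_j>0$ such that $V=\sum_jc_jV_j$ satisfies $V(\infty)<\infty$ a.s. Fix $\Lambda>|X_0|_2^2$ and define
\[
 \zeta_\Lambda=\inf\{t<\tau^*:|X(t)|_2^2+V(t)\ge\Lambda\}\wedge\tau^*,\quad \tau_n=\zeta_\Lambda\wedge T_n,\quad K_n=1+\E\int_0^{\tau_n}\ell\,dt .
\]

\begin{proposition}\label{PropK}
Under (A0) and (A1)(b), we have $\sup_nK_n<\infty$.
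\end{proposition}

We argue by contradiction. Until the proposition is proved, we suppose that $K_n\to\infty$, and constants may depend on $\Lambda$. For a non-negative process $y$ set
\[
 \Av(y)=\limsup_{n\to\infty}\frac1{K_n}\E\int_0^{\tau_n}y\,dt .
\]
This functional is subadditive and obeys H\"older's inequality. By Lemma \ref{LemMor}, also along any subsequence,
\begin{equation}\label{Av1}
 \sup_{R\ge1}\Av(\ee_R)\le C,\qquad \Av\Big(\int_{B_{r_0}}\rho\,dx\Big)>0 .
\end{equation}
Since $V_j(\tau_n)\le\Lambda/c_j$, the times at which $\vartheta>1/j$ do not contribute to the average of a bounded process. Letting $j\to\infty$, we get
\begin{equation}\label{Av2}
 \Av\big(\vartheta\,|X|^2_{L^2(B_R)}\big)=0\qquad\text{for every }R .
\end{equation}

\subsection{The nonlinearity is negligible on average}

\begin{lemma}\label{LemNL}
For every $r\ge1$ we have $\Av\big(|X|_{L^2(B_r)}|F(X)|_{L^1(B_r)}\big)=0$.
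\end{lemma}

\begin{proof}
\emph{Step 1.} Let $w_k=\Re\phi_k$, $m_k=m_{w_k}$ and $q_k=m_{w_k^2}$. These processes are bounded on $[0,\tau_n]$, uniformly in $n$. The mass is a martingale bounded by $\Lambda$ there, so \eqref{Itom} with $w=1$ gives $\E\int_0^{\tau_n}g_k^2m_k^2\,dt\le C$. Hence, for $0<\ve<1$,
\[
 \E\int_0^{\tau_n}1_{\{|m_k|>\ve\}}g_k^2q_k^2\,dt\le C\ve^{-2}.
\]
By \eqref{Itom} and \eqref{decay}, the drift of $m_k$ is bounded by $C\ell$, and $d\langle m_k\rangle\ge4g_k^2q_k^2\,dt$. The function $(\ve^2+s^2)^{1/2}$ is convex and $1$-Lipschitz, with second derivative at least $c/\ve$ on $[-\ve,\ve]$. Applying It\^o's formula to this function of $m_k$, we obtain
\[
 \E\int_0^{\tau_n}1_{\{|m_k|\le\ve\}}g_k^2q_k^2\,dt\le C\ve K_n .
\]
Since $\ve$ is arbitrary, $\Av(g_k^2q_k^2)=0$.

For $R\ge1$ put
\[
 \nu_R=\sum_k|g_k|\int_{B_{2R}\cap\{w_k\ne0\}}\rho\,dx .
\]
The set $O_\ve=B_{2R}\cap\{0<|w_k|<\ve\}$ has measure tending to $0$ with $\ve$. The mass bound and the H\"older and Sobolev inequalities give
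\[
 \Big(\int_{B_{2R}\cap\{w_k\ne0\}}\rho\,dx\Big)^2\le2\ve^{-4}q_k^2+C_R|O_\ve|^{2/d}\,\ee_{2R}.
\]
By \eqref{Av1}, it follows that
\begin{equation}\label{nu}
 \Av(\nu_R^2)=0 .
\end{equation}

\emph{Step 2.} Take $a=\chi_R\jx$ and $m=m_{\chi_R}$. The drift of the product $m\mathcal M_a$ is
\begin{equation}\label{prod}
 m\mathcal B_a+2\mathcal M_a\int\nabla\chi_R\cdot\jj\,dx+m\int\nabla a\cdot b\,\rho\,dx+\frac{d\langle m,\mathcal M_a\rangle}{dt}.
\end{equation}
We have $|\nabla a|\le C$, and on $B_{2R}\setminus B_R$ also $|D^2a|\le C/R$ and $|\Delta^2a|\le C/R^3$. On $B_R$ the weight is $\jx$, to which \eqref{bilap} applies. With the mass bound this gives
\[
 \mathcal B_a\ge\int_{B_R}\jx^{-7}\rho\,dx-\frac CR\ee_{2R},\qquad |\mathcal M_a|\le C\ee_{2R}^{1/2},\qquad\Big|\int\nabla\chi_R\cdot\jj\,dx\Big|\le\frac CR\ee_{2R}^{1/2}.
\]
Since $\nabla w_k=0$ a.e.\ on $\{w_k=0\}$, the field $\Im(\phi_k\nabla\ol{\phi_k})$ vanishes a.e.\ on that set. Hence $|\int\nabla a\cdot b\,\rho\,dx|\le C\nu_R$. The diffusion coefficients of $m$ are also bounded by $C\nu_R$, while $m$ and the diffusion coefficients of $\mathcal M_a$ are bounded by $C_R\ee_{2R}^{1/2}$. So the last two terms of \eqref{prod} are bounded by $C_R\nu_R\ee_{2R}^{1/2}$.

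By Lemma \ref{LemMor}, $\E|(m\mathcal M_a)(\tau_n)|\le CK_n^{1/2}=o(K_n)$. Integrating \eqref{prod} and using \eqref{Av1} and \eqref{nu}, we arrive at
\[
 \Av\Big(m\int_{B_R}\jx^{-7}\rho\,dx\Big)\le\frac CR .
\]
Thus $\Av(|X|_{L^2(B_r)}^4)\le C_r/R$ for all $R\ge r$, and so this average vanishes.

\emph{Step 3.} For $0\le s\le\Lambda^{1/2}$ we have $s^{\alpha+1}\le\ve s^2+C_\ve s^4$. Hence $\Av(|X|_{L^2(B_r)}^{\alpha+1})=0$. Since $|F(X)|_{L^1(B_r)}\le C_r\ee_r^{\alpha/(\alpha+1)}$, the lemma follows from H\"older's inequality and \eqref{Av1}.
\end{proof}

\subsection{Entropy production}

We write $\|\cdot\|_1$ and $\|\cdot\|_{HS}$ for the trace and Hilbert--Schmidt norms of operators on $L^2$, and $u\otimes v=\langle\cdot,v\rangle u$. Let
\[
 \mathcal D_t\gamma=\sum_kg_k^0(t)^2\Big(\phi_k\gamma\ol{\phi_k}-\frac12|\phi_k|^2\gamma-\frac12\gamma|\phi_k|^2\Big).
\]

\begin{lemma}\label{LemEnt}
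Let $\gamma(t)\ge0$, $t\ge0$, be trace class operators with range in $H^2$ such that $\Delta\gamma(t)$ is trace class. Put $[\Delta,\gamma]=\Delta\gamma-(\Delta\gamma)^*$. Suppose that
\begin{equation}\label{Lind}
 \gamma'=-i[\Delta,\gamma]+\mathcal D_t\gamma+\mathcal E
\end{equation}
in integrated form, all terms being locally integrable in trace norm. For $s>0$ set
\[
 \sigma(t)=s\big(\tr\gamma(t)+e^{-t}\big),\qquad A=(\gamma+\sigma)^{1/2},\qquad\mathcal I(t)=\sum_kg_k^0(t)^2\,\|[\phi_k,A(t)]\|_{HS}^2 .
\]
Then
\[
 \int_0^\infty\mathcal I\,dt\le\big(1+\log(1+s^{-1})\big)\Big(1+\tr\gamma(0)+\int_0^\infty\|\mathcal E\|_1\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi_\sigma(\lambda)=(\lambda+\sigma)\log(1+\lambda/\sigma)-\lambda$ and $\Phi(t)=\tr\psi_{\sigma(t)}(\gamma(t))$. For $\lambda\ge0$,
\[
 \psi_\sigma(0)=0,\qquad\psi_\sigma'(\lambda)=\log(1+\lambda/\sigma),\qquad|\partial_\sigma\psi_\sigma(\lambda)|\le\lambda/\sigma .
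\]
So $L=\psi_\sigma'(\gamma)$ satisfies $0\le L\le\log(1+s^{-1})$, and $0\le\Phi\le\log(1+s^{-1})\tr\gamma$. The function $\psi_\sigma$ is holomorphic near $[0,\infty)$. By the Cauchy integral formula, $\Phi$ is therefore locally absolutely continuous, with
\begin{equation}\label{Phi}
 \Phi'=\tr(L\gamma')+\sigma'\tr(\partial_\sigma\psi_\sigma)(\gamma).
\end{equation}

Fix $t$ and an orthonormal basis $(\xi_j)$ with $\gamma\xi_j=\lambda_j\xi_j$. If $\lambda_j>0$, then $\xi_j\in H^2$. Hence all diagonal entries of $[\Delta,\gamma]$ vanish, and $\tr[\Delta,\gamma]=\tr(L[\Delta,\gamma])=0$. Also $\tr\mathcal D_t\gamma=0$. Thus $(\tr\gamma)'=\tr\mathcal E$, and the last term of \eqref{Phi} is bounded by $\|\mathcal E\|_1+e^{-t}$.

Set $\omega_{jl}=\sum_k(g_k^0)^2|\langle\phi_k\xi_l,\xi_j\rangle|^2$. Multiplication operators are normal, so
\[
 \sum_l\omega_{jl}=\sum_l\omega_{lj}=\sum_k(g_k^0)^2|\phi_k\xi_j|_2^2 .
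\]
Therefore
\[
 \tr(L\mathcal D_t\gamma)=\sum_{j,l}\omega_{jl}\psi_\sigma'(\lambda_j)(\lambda_l-\lambda_j),\qquad\sum_{j,l}\omega_{jl}\big(\psi_\sigma(\lambda_l)-\psi_\sigma(\lambda_j)\big)=0,
\]
with absolutely convergent sums. Subtracting, and writing $y_j=\lambda_j+\sigma$, we get
\[
 -\tr(L\mathcal D_t\gamma)=\sum_{j,l}\omega_{jl}\Big(y_l\log\frac{y_l}{y_j}-y_l+y_j\Big)\ge\sum_{j,l}\omega_{jl}(\sqrt{y_l}-\sqrt{y_j})^2=\mathcal I .
\]
Here we used $\log u\ge2(1-u^{-1/2})$. Thus
\[
 \Phi'+\mathcal I\le\big(1+\log(1+s^{-1})\big)\|\mathcal E\|_1+e^{-t},
\]
and integration finishes the proof.
\end{proof}

\subsection{Proofs of Proposition \ref{PropK} and Theorem \ref{ThmLED}}

\begin{proof}[Proof of Proposition \ref{PropK}]
\emph{Step 1: choice of radii.} After passing to a subsequence, the limits
\[
 d_0=\lim_n\frac1{K_n}\E\int_0^{\tau_n}\ee_1\,dt,\qquad d_j=\lim_n\frac1{K_n}\E\int_0^{\tau_n}(\ee_{2^j}-\ee_{2^{j-1}})\,dt,\quad j\ge1,
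\]
exist. By \eqref{Av1} they are summable. Hence so are the numbers $\kappa_J=\sum_{j\le J+1}4^{j-J}d_j$, and in particular
\begin{equation}\label{kappa}
 \liminf_{J\to\infty}J\kappa_J=0 .
\end{equation}
Let $R=2^J\ge 2r_0$. The function $[\Delta,\chi_R]X$ vanishes outside $B_{2R}\setminus B_R$ and is bounded by $CR^{-1}\ee^{1/2}$. Consequently,
\begin{equation}\label{flux}
 \Av(|\chi_RX|_2^2)\le CR^2\kappa_J,\quad\Av(|[\Delta,\chi_R]X|_2^2)\le CR^{-2}\kappa_J,\quad\Av(|\nabla(\chi_RX)|_2^2)\le C .
\end{equation}
Here and below, constants without subscripts do not depend on $J$ or $n$.

\emph{Step 2: an approximate Lindblad equation.} Let $\Pi=\Pi_{R^{-2}}$ and define
\[
 Y(t)=\Pi(\chi_RX(t))\quad(t\le\tau_n),\qquad Y(t)=e^{-(t-\tau_n)}U(t-\tau_n)Y(\tau_n)\quad(t>\tau_n).
\]
By the mass bound, $|Y(t)|_{H^2}\le C_Re^{-(t-\tau_n)_+}$. For $t<\tau_n$,
\[
 dY=(-i\Delta Y-\mu Y+h_0)\,dt+\sum_k(G_kY+h_k)\,d\beta_k,
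\]
where
\[
 h_0=i\Pi[\Delta,\chi_R]X+i\Pi(\chi_RF(X))-[\Pi,\mu]\chi_RX,\qquad h_k=[\Pi,G_k]\chi_RX .
\]
The commutators with $\Pi$ have norm at most $CR^{-2}$ on $L^2$. Since $\mathcal D_t$ is not random, It\^o's formula shows that $\gamma(t)=\E(Y(t)\otimes Y(t))$ satisfies the hypotheses of Lemma \ref{LemEnt}, with
\begin{align*}
 \|\mathcal E(t)\|_1\le{}&C\,\E\Big[1_{\{t<\tau_n\}}|\chi_RX|_2\Big(|[\Delta,\chi_R]X|_2+C_R|F(X)|_{L^1(B_{2R})}\Big)\Big]\\
 &+C\,\E\big[1_{\{t<\tau_n\}}(R^{-2}+\vartheta)|\chi_RX|_2^2\big]+C\,\E\big[1_{\{t\ge\tau_n\}}|Y|_2^2\big].
\end{align*}
We apply that lemma with $s=R^{-2}$. Note that $\int_{\tau_n}^\infty|Y|_{H^1}^2\,dt\le C_R=o(K_n)$. By \eqref{flux}, Lemma \ref{LemNL} and \eqref{Av2},
\begin{equation}\label{err}
 \limsup_n\frac1{K_n}\int_0^\infty\|\mathcal E\|_1\,dt\le C\kappa_J,\qquad\limsup_n\frac1{K_n}\int_0^\infty\big(\E|\nabla Y|_2^2+\sigma\big)\,dt\le C,
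\end{equation}
and hence
\begin{equation}\label{Ismall}
 \limsup_n\frac1{K_n}\int_0^\infty\mathcal I\,dt\le CJ\kappa_J .
\end{equation}

\emph{Step 3: almost invariance under the free flow.} For a Schwartz function $f$,
\[
 \langle(\mathcal D_t\gamma)f,f\rangle=\sum_k(g_k^0)^2\Re\langle[\phi_k,\gamma]\ol{\phi_k}f,f\rangle,\qquad[\phi_k,\gamma]=[\phi_k,A]A+A[\phi_k,A].
\]
By Hardy's inequality,
\[
 |Af|_2^2=\E|\langle Y,f\rangle|^2+\sigma|f|_2^2\le C\big(\E|\nabla Y|_2^2+\sigma\big)|\jx f|_2^2,
\]
and the same bound holds for $A\ol{\phi_k}f$. Therefore
\begin{equation}\label{Dsmall}
 |\langle(\mathcal D_t\gamma)f,f\rangle|\le C\,\mathcal I^{1/2}\big(\E|\nabla Y|_2^2+\sigma\big)^{1/2}|\jx f|_2^2 .
\end{equation}
Let $\Gamma_n(f)=K_n^{-1}\int_0^\infty\E|\langle Y,f\rangle|^2\,dt$ and $f_r=e^{ir\Delta}f$. Since $\gamma(t)\to0$, equation \eqref{Lind} gives
\begin{align*}
 \frac d{dr}\Gamma_n(f_r)&=\frac1{K_n}\int_0^\infty\langle-i[\Delta,\gamma]f_r,f_r\rangle\,dt\\
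 &=-\frac1{K_n}\Big(\langle\gamma(0)f_r,f_r\rangle+\int_0^\infty\langle(\mathcal D_t\gamma+\mathcal E)f_r,f_r\rangle\,dt\Big).
\end{align*}
By \eqref{err}--\eqref{Dsmall}, for every $T>0$,
\begin{equation}\label{inv}
 \limsup_n\sup_{0\le r\le T}|\Gamma_n(f_r)-\Gamma_n(f)|\le C_{f,T}(J\kappa_J)^{1/2}.
\end{equation}

\emph{Step 4: dispersion.} Suppose that $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. We have $\langle u,f_r\rangle=\langle U(r)|\nabla|u,|\nabla|^{-1}f\rangle$, so the endpoint Strichartz estimate \cite{KT98} gives $\int_\R|\langle u,f_r\rangle|^2dr\le C_f|\nabla u|_2^2$. Averaging over $r\in[0,T]$ and using \eqref{err} and \eqref{inv}, we find
\[
 \limsup_n\Gamma_n(f)\le C_fT^{-1}+C_{f,T}(J\kappa_J)^{1/2}.
\]
Such $f$ are dense in $\dot H^{-1}$, and the restriction map $\dot H^1\to L^2(B_{r_0})$ is compact. So for each $\eta>0$ there are finitely many of them, $f^{(l)}$, such that
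\[
 |u|_{L^2(B_{r_0})}^2\le\eta|\nabla u|_2^2+\sum_l|\langle u,f^{(l)}\rangle|^2,\qquad u\in H^1 .
\]
Apply this to $Y$, and use $|\chi_RX-Y|_2\le R^{-2}|\nabla(\chi_RX)|_2$ for $t\le\tau_n$. We obtain
\[
 \Av\Big(\int_{B_{r_0}}\rho\,dx\Big)\le C(2^{-4J}+\eta)+C_\eta T^{-1}+C_{\eta,T}(J\kappa_J)^{1/2}.
\]
Let $J\to\infty$ along a sequence given by \eqref{kappa}, then $T\to\infty$, and then $\eta\to0$. The left-hand side must vanish, which contradicts \eqref{Av1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLED}]
Let $\zeta=\tau^*$ in case (a) and $\zeta=\zeta_\Lambda$ in case (b). By Lemma \ref{LemMor} and Proposition \ref{PropK}, respectively, $\E\int_0^\zeta\ell\,dt<\infty$. On $[0,\zeta\wedge T_n]$ the energy is dominated by the non-negative submartingale $H(0)+C\int_0^t\ell\,ds+\mathcal R(t)$, whose expectation is bounded uniformly in $n$. Doob's maximal inequality gives $\sup_{t<\zeta}H(t)<\infty$ a.s. The same inequality gives $\sup_{t<\tau^*}|X(t)|_2<\infty$ a.s. In case (b) it follows that $\PP(\zeta_\Lambda<\tau^*)\to0$ as $\Lambda\to\infty$. This proves the theorem.
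\end{proof}

\section{Scattering in the energy space}\label{SecH1}

Let $\alpha\in[1+4/d,1+4/(d-2)]$. We use the following deterministic result. For every $E>0$ there is $M=M(E)$ such that the solution to
\begin{equation}\label{NLS}
 \partial_tu=-i\Delta u+iF(u),\qquad u(t_0)=v_0,
\end{equation}
is global with $\|u\|_{Z(\R)}\le M$ whenever $|v_0|_{H^1}\le E$. If $\alpha=1+4/d$, then $|v_0|_2\le E$ suffices. See \cite{D12}, \cite[Section 5]{TVZ07} and \cite{CKSTT08,RV07,V07}. The next lemma is proved in the Appendix.

\begin{lemma}\label{LemStab}
For every $E>0$ there are $C_E<\infty$ and $\ve_0\in(0,1]$ with the following property. Let $I=[t_0,t_1]$ and suppose that
\[
 v(t)=U(t-t_0)v_0+i\int_{t_0}^tU(t-s)F(v(s))\,ds+\Psi(t)\ \text{ on }I,\qquad\|v\|_{Z(I)}\le M+2 .
\]

$(i)$ If $|v_0|_{H^1}\le E$ and $v,\Psi\in S^1(I)$, then $\|v\|_{S^1(I)}\le C_E(1+\|\Psi\|_{S^1(I)})$. If in addition $\|\Psi\|_{S^1(I)}\le\ve_0$, then $\|v\|_{Z(I)}\le M+1$.

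$(ii)$ If $\alpha=1+4/d$, $|v_0|_2\le E$ and $\|\Psi\|_{Z(I)}\le\ve_0$, then $\|v\|_{Z(I)}\le M+1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmH1}]
By \eqref{decay}, $\phi_k\in W^{1,d}$ and $|\nabla(G_kX)|_2^2\le C\ell$. Using H\"older's inequality, and the smallness of the $L^d$ norm of $\phi_k$ outside a large ball, we get for each $\eta>0$
\begin{equation}\label{GX}
 |\mu X|_{W^{1,\frac{2d}{d+2}}}^2+\sum_k|G_kX|_{H^1}^2\le C_\eta\ell+\eta|X|_{L^{2^*}}^2 .
\end{equation}
Fix $E>|X_0|_{H^1}$ and set
\[
 \zeta=\inf\Big\{t<\tau^*:|X(t)|_{H^1}+\int_0^t\ell\,ds\ge E\Big\}\wedge\tau^*,\qquad s_n=\zeta\wedge T_n .
\]
For $n'>n$ let $s'$ be the minimum of $s_{n'}$ and the first time $t\ge s_n$ at which $\|X\|_{Z(s_n,t)}=M+2$. On $I=[s_n,s']$, Lemma \ref{LemStab}$(i)$ applies pathwise to $v=X$, $v_0=X(s_n)$ and
\[
 \Psi(t)=\int_0^t1_{(s_n,s']}(s)\,U(t-s)\Big(-\mu X\,ds+\sum_kG_kX\,d\beta_k\Big).
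\]
Lemma \ref{LemFree} below, applied to $\Psi$ and $\nabla\Psi$, and \eqref{GX} give
\[
 \E\|\Psi\|_{S^1(I)}^2\le C_\eta\E\int_{s_n}^\zeta\ell\,dt+C\eta\,\E\|X\|_{S^1(I)}^2<\infty .
\]
Insert $\|X\|_{S^1(I)}\le C_E(1+\|\Psi\|_{S^1(I)})$. For small $\eta$ the term containing $\Psi$ can be absorbed. By dominated convergence, $\E\int_{s_n}^\zeta\ell\,dt\to0$. Since $\eta$ is arbitrary,
\[
 \lim_{n\to\infty}\sup_{n'>n}\E\|\Psi\|_{S^1(I)}^2=0 .
\]
If $\|\Psi\|_{S^1(I)}\le\ve_0$, then $\|X\|_{Z(I)}\le M+1$. In that event $s'=s_{n'}$ and $\|X\|_{S^1(s_n,s_{n'})}\le2C_E$. Letting $n'\to\infty$, we conclude that
\[
 \PP\big(\|X\|_{S^1(s_n,\zeta)}>2C_E\big)\to0\quad\text{as }n\to\infty .
\]
Hence $X\in S^1(0,\zeta)$ a.s. By Theorem \ref{ThmLED}, $\PP(\zeta=\tau^*)\to1$ as $E\to\infty$. So $X\in S^1(0,\tau^*)\subset Z(0,\tau^*)$ a.s., and therefore $\tau^*=\infty$ a.s.

Finally,
\begin{equation}\label{Duh}
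 e^{it\Delta}X(t)=X_0+\int_0^te^{is\Delta}(iF(X)-\mu X)\,ds+\sum_k\int_0^te^{is\Delta}G_kX\,d\beta_k .
\end{equation}
We have $\|F(X)\|_{L^{p'}(\R^+;W^{1,p'})}\le C\|X\|_{Z(\R^+)}^{\alpha-1}\|X\|_{S^1(\R^+)}$, and the right-hand side of \eqref{GX} is integrable on $\R^+$ a.s. By the dual Strichartz estimates, the first integral in \eqref{Duh} converges in $H^1$. The last term is a continuous $H^1$-valued local martingale with a.s.\ finite total quadratic variation, so it converges a.s.\ as well.
\end{proof}

\section{Scattering in $L^2$}\label{SecL2}

In this section $\alpha=1+4/d$ and $\Re\phi_k=0$. Thus $Z(I)=L^p(I\times\R^d)$ and the mass is conserved. The spaces $LS$, $LS'$ and $\mathcal X=S^0\cap LS$ are defined in Section \ref{SecStr}.

\begin{proposition}\label{PropPos}
Assume (A0). Let $X$ be a global $L^2$-solution with paths in $\mathcal X(0,T)$ for all $T<\infty$, and with possibly random initial value satisfying $|X(0)|_2\le E$. Then
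\[
 \PP\big(\|X\|_{Z(\R^+)}\le M(E)+1\big)\ge c_0,
\]
where $c_0>0$ depends only on $d$, $E$ and the $\phi_k$.
\end{proposition}

\begin{proof}
We use parameters $\kappa,\eta\in(0,1)$ and $T,L\ge1$, chosen below in this order.

\emph{Step 1: partial rescaling.} Let $\theta$ be the indicator of the predictable set $\{|\jx^{-1}X(t)|_2>\eta\}$, and put
\[
 W_k(t)=\int_0^t\theta g_k\,d\beta_k,\qquad\varphi=\sum_kW_k\phi_k,\qquad z=e^{-\varphi}X .
\]
Then $|z|=|X|$. Since $G_k^2=-|G_k|^2$, It\^o's formula gives
\begin{equation}\label{eqz}
 dz=\big(-i\Delta z-(1-\theta)\mu z+iF(z)+f\big)dt+\sum_k(1-\theta)G_kz\,d\beta_k,
\end{equation}
where $f=-i\big(2\nabla\varphi\cdot\nabla z+(\Delta\varphi+\nabla\varphi\cdot\nabla\varphi)z\big)$.

Let $\zeta\le\infty$ be the first time at which $|W(t)|=\kappa$ or $\int_0^t\theta\,ds=T$. By (A0), $\jx^2\nabla\phi_k\in W^{1,\infty}$, and such functions are multipliers on $H^{\pm1/2}$. Hence
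\begin{equation}\label{fsmall}
 \|f\|_{LS'(0,t)}\le C\kappa\|z\|_{LS(0,t)},\qquad t\le\zeta .
\end{equation}

\emph{Step 2: change of measure.} Let $a_k=-L\theta g_kW_k1_{[0,\zeta]}$, so that $\sum_k\int_0^\infty a_k^2\,dt\le L^2T$. By Girsanov's theorem there is a probability measure $\QQ$, equivalent to $\PP$, under which the processes $\widetilde\beta_k=\beta_k-\int_0^\cdot a_k\,ds$ are independent Brownian motions. Moreover,
\begin{equation}\label{dens}
 \E\,(d\QQ/d\PP)^2\le e^{L^2T}.
\end{equation}
Since $(1-\theta)a_k=0$, equation \eqref{eqz} also holds with $\widetilde\beta_k$ in place of $\beta_k$. Under $\QQ$ and before time $\zeta$, the drift of $W_k^4$ is
\[
 \theta g_k^2(6W_k^2-4LW_k^4)\le\frac{9\theta}{4L}.
\]
Hence
\begin{equation}\label{Wsmall}
 \QQ\big(\zeta<\infty,\ |W(\zeta)|=\kappa\big)\le\frac{CT}{L\kappa^4}.
\end{equation}

\emph{Step 3: comparison with the deterministic flow.} Let
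\[
 s_n=n\wedge\inf\{t:\|z\|_{\mathcal X(0,t)}\ge E+n\},\qquad\tau=s_n\wedge\zeta\wedge\inf\{t:\|z\|_{Z(0,t)}\ge M+2\}.
\]
Then $s_n\uparrow\infty$ a.s. Apply Proposition \ref{PropLin} under $\QQ$, with the amplitudes $(1-\theta)g_k$. On $(0,\tau)$ the $L^{p'}_{t,x}$ norm of $F(z)$ is at most $(M+2)^\alpha$, and by \eqref{fsmall} the term $f$ can be absorbed if $\kappa$ is small. We get
\begin{equation}\label{C1}
 \E_\QQ\|z\|_{\mathcal X(0,\tau)}^2\le C_1,\qquad\text{and so}\qquad\E_\QQ\int_0^\tau\theta\,dt\le C_1\eta^{-2},
\end{equation}
where $C_1$ is independent of $\kappa,\eta,T,L$ and $n$.

On $[0,\tau]$ the process $z$ has the form required in Lemma \ref{LemStab}, with
\[
 \Psi(t)=\int_0^tU(t-s)f(s)\,ds+\Psi[y](t),\qquad y=1_{[0,\tau]}(1-\theta)z,
\]
where $\Psi[y]$ is the convolution of Lemma \ref{LemSmall}, driven by $\widetilde\beta$. By the definition of $\theta$, $|\jx^{-1}y(t)|_2\le\eta$. By \eqref{fsmall}, \eqref{C1} and Lemmas \ref{LemFree} and \ref{LemSmall}, we can fix $\kappa$ and $\eta$ so that
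\[
 \QQ\big(\|\Psi\|_{Z(0,\tau)}>\ve_0\big)\le1/6\qquad\text{for all }T,L,n .
\]
Next, using \eqref{C1}, fix $T$ so that $\QQ(\int_0^\tau\theta\,dt=T)\le1/6$. Finally fix $L$ so that the probability in \eqref{Wsmall} is at most $1/6$.

Outside these three events we have $\tau<\zeta$, and Lemma \ref{LemStab}$(ii)$ gives $\|z\|_{Z(0,\tau)}\le M+1$. Hence $\tau=s_n$ there. Thus $\QQ(\|X\|_{Z(0,s_n)}\le M+1)\ge1/2$ for all $n$. Letting $n\to\infty$ and using \eqref{dens} and the Cauchy--Schwarz inequality, we obtain the claim with $c_0=\frac14e^{-L^2T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmL2}]
We may assume that $E:=|X_0|_2>0$. Let $t_0=0$, and let $t_{n+1}$ be the first time at which $\|X\|_{Z(t_n,t)}=M+2$. Under $\PP(\,\cdot\,|\,t_n<\infty)$, and with the shifted filtration, Brownian motions and amplitudes, $X(t_n+\cdot)$ satisfies the hypotheses of Proposition \ref{PropPos} with the same $E$. Therefore
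\[
 \PP\big(\|X\|_{Z(\R^+)}^p>n(M+2)^p\big)\le\PP(t_n<\infty)\le(1-c_0)^n .
\]
This gives the exponential moment. Proposition \ref{PropLin} with $f=iF(X)$, localization and monotone convergence then yield
\[
 \E\|X\|_{\mathcal X(\R^+)}^2\le C\big(E^2+\E\|X\|_{Z(\R^+)}^{2\alpha}\big)\le C .
\]
In particular, a.s.\ $F(X)\in L^{p'}(\R^+\times\R^d)$, $\mu X\in L^2(\R^+;L^{2d/(d+2)})$ and $G_kX\in L^2(\R^+;L^2)$. As in Section \ref{SecH1}, \eqref{Duh} converges a.s., now in $L^2$. Convergence in $L^q(\Omega;L^2)$ follows because $|X(t)|_2=E$.
\end{proof}

\section{Strichartz and local smoothing estimates}\label{SecStr}

We use the norms
\[
 \|u\|_{LS(I)}=\|\jx^{-1}u\|_{L^2(I;H^{1/2})},\qquad\|f\|_{LS'(I)}=\|\jx f\|_{L^2(I;H^{-1/2})},
\]
and the spaces
\[
 \mathcal X(I)=S^0(I)\cap LS(I),\qquad\mathcal N(I)=L^{p'}(I\times\R^d)+L^2(I;L^{\frac{2d}{d+2}})+LS'(I).
\]
For $d\ge3$ the Strichartz and local smoothing estimates hold globally in time:
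\begin{equation}\label{free}
 \Big\|U(t)u_0+\int_0^tU(t-s)f(s)\,ds\Big\|_{\mathcal X(\R^+)}\le C\big(|u_0|_2+\|f\|_{\mathcal N(\R^+)}\big).
\end{equation}
See \cite{KT98,KY89,MMT08}, and \cite[Theorem 5.1(iii)]{HRZ19}, where this is stated with a stronger local smoothing norm. The next lemma is a version of the stochastic Strichartz estimate of \cite{BM14}.

\begin{lemma}\label{LemFree}
Let $h_k$ be predictable $L^2$-valued processes, and let
\[
 w(t)=U(t)w_0+\int_0^tU(t-s)f\,ds+\sum_k\int_0^tU(t-s)h_k\,d\beta_k .
\]
Then, for every stopping time $\tau$,
\[
 \E\|w\|_{\mathcal X(0,\tau)}^2\le C\,\E\Big(|w_0|_2^2+\|f\|_{\mathcal N(0,\tau)}^2+\sum_k\int_0^\tau|h_k|_2^2\,dt\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{free} it suffices to treat one stochastic integral, with $h$ set to zero after time $\tau$. The $L^\infty_tL^2_x$ bound is Doob's inequality, since $U$ is unitary. Let $\mathcal Y$ be $L^{2^*}$ or $\jx H^{1/2}$. Both spaces have martingale type $2$, so for fixed $t$
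\[
 \E\Big|\int_0^tU(t-s)h(s)\,d\beta(s)\Big|_{\mathcal Y}^2\le C\,\E\int_0^t|U(t-s)h(s)|_{\mathcal Y}^2\,ds .
\]
Integrate in $t$, and use Fubini's theorem and the homogeneous part of \eqref{free}.
\end{proof}

\begin{proposition}\label{PropLin}
Assume (A0) and $\Re\phi_k=0$ for all $k$. Let $\tau$ be a bounded stopping time and $f$ be predictable. Let $w$ be a mild solution on $[0,\tau]$ to
\[
 dw=(-i\Delta w-\mu w+f)\,dt+\sum_kG_kw\,d\beta_k
\]
with $\E\|w\|_{\mathcal X(0,\tau)}^2<\infty$. Then
\[
 \E\|w\|_{\mathcal X(0,\tau)}^2\le C\,\E\big(|w(0)|_2^2+\|f\|_{\mathcal N(0,\tau)}^2\big),
\]
where $C$ depends only on $d$ and the $\phi_k$.
\end{proposition}

\begin{proof}
Denote the expectations on the left and on the right by $P$ and $P_0$. By Lemma \ref{LemFree} and \eqref{decay},
\[
 P\le CP_0+C\,\E\int_0^\tau|\jx^{-1-\delta}w|_2^2\,dt .
\]
The region $|x|\ge r$ contributes at most $Cr^{-2\delta}P$, which we absorb by fixing $r$ large. Write $w=w^0+v$, where $w^0=U(t)w(0)+\int_0^tU(t-s)f\,ds$. Then $\E\|w^0\|_{\mathcal X(0,\tau)}^2\le CP_0$. For $0<\ve<1$ we also have $|v-\Pi_\ve v|_{L^2(B_r)}^2\le C\ve|\jx^{-1}v|_{H^{1/2}}^2$. Hence
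\begin{equation}\label{P}
 P\le CP_0+C\ve P+C\,\E\int_0^\tau|\Pi_\ve v|_{L^2(B_r)}^2\,dt .
\end{equation}

Now $dv=(-i\Delta v-\mu w)\,dt+\sum_kG_kw\,d\beta_k$ and $v(0)=0$. Since $\mu\le C\jx^{-2}$,
\[
 \E|v(\tau)|_2^2=2\,\E\int_0^\tau\Re\langle\mu w,w^0\rangle\,dt\le C(P_0P)^{1/2}.
\]
Let $\mathcal T$ be the self-adjoint operator defined by
\[
 \langle\mathcal Tu,u\rangle=\int\nabla\jx\cdot\Im\big(\Pi_\ve u\,\nabla\ol{\Pi_\ve u}\big)\,dx .
\]
Its kernel satisfies $|\mathcal T(x,y)|\le C\ve^{-d-1}1_{\{|x-y|\le2\ve\}}$, and so $\|\mathcal T\|\le C/\ve$. By It\^o's formula,
\begin{align*}
 \E\langle\mathcal Tv(\tau),v(\tau)\rangle=\E\int_0^\tau\Big(&\langle i[\Delta,\mathcal T]v,v\rangle+2\Re\langle\mathcal T\mu w,w^0\rangle\\
 &-\frac12\sum_k\iint|G_k(x)-G_k(y)|^2\,\mathcal T(x,y)\,w(y)\ol{w(x)}\,dx\,dy\Big)dt .
\end{align*}
Here we used that, for purely imaginary $G$,
\[
 \ol{G(x)}G(y)-\tfrac12|G(x)|^2-\tfrac12|G(y)|^2=-\tfrac12|G(x)-G(y)|^2 .
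\]
On the support of the kernel, $|G_k(x)-G_k(y)|^2\le C\ve^2\jx^{-1}\langle y\rangle^{-1}$. By Schur's test the double integral is at most $C\ve|\jx^{-1}w|_2^2$. The commutator term consists of the two quadratic terms of $\mathcal B_{\jx}$, evaluated at $\Pi_\ve v$. By \eqref{bilap} it is at least $\int\jx^{-7}|\Pi_\ve v|^2dx$. Altogether,
\[
 \E\int_0^\tau|\Pi_\ve v|_{L^2(B_r)}^2\,dt\le C\ve P+C\ve^{-1}(P_0P)^{1/2}.
\]
Inserting this into \eqref{P} and fixing $\ve$ small gives $P\le CP_0$.
\end{proof}

The last lemma says that a localized source of small amplitude has little effect on the scattering norm, even if its $L^2$ norm in time is large.

\begin{lemma}\label{LemSmall}
Assume (A0). Given $C_1,\ve>0$, there is $\eta>0$, depending only on $C_1,\ve,d$ and the $\phi_k$, with the following property. If $y$ is predictable, $\E\|y\|_{LS(\R^+)}^2\le C_1$, and $|\jx^{-1}y(t)|_2\le\eta$ for all $t$, then
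\[
 \Psi[y](t):=\int_0^tU(t-s)\Big(-\mu y\,ds+\sum_kG_ky\,d\beta_k\Big)
\]
satisfies $\E\|\Psi[y]\|_{L^p(\R^+\times\R^d)}\le\ve$.
\end{lemma}

\begin{proof}
Multiplication by $\jx\phi_k$ is compact from $H^{1/2}$ to $L^2$. Since $\phi_k\in L^d$, multiplication by $\jx|\phi_k|^2$ is compact from $H^{1/2}$ to $L^{2d/(d+2)}$. Both maps are thus norm limits of finite sums of operators $\langle\cdot,\psi\rangle f$ with $\psi\in L^2$ and $\widehat f\in C_c^\infty$. Apply these approximations to $\jx^{-1}y$. By Lemma \ref{LemFree}, we can fix them so that the error is at most $\ve/2$.

It remains to show, for fixed $f$, that the expected $L^p_{t,x}$ norms of
\[
 (k_x*c)(t)\quad\text{and}\quad\int_0^tk_x(t-s)c(s)\,d\beta(s),\qquad k_x(t):=1_{\{t>0\}}(U(t)f)(x),
\]
tend to $0$ with $\eta$, uniformly over scalar predictable $c$ with $|c|\le C\eta$ and $\E|c|_{L^2(\R^+)}^2\le C$.

The dispersive estimate and non-stationary phase give $|k_x(t)|\le C(1+|t|+|x|)^{-d/2}$. The Fourier transform of $k_x$ in $t$ is a constant multiple of a boundary value $((-\Delta-\lambda\pm i0)^{-1}f)(x)$, $\lambda\in\R$. For bounded $\lambda$, the kernel of this resolvent is $O(|x|^{2-d}+|x|^{-(d-1)/2})$. For large $|\lambda|$, the resulting functions are bounded in the Schwartz class, because $\widehat f$ has compact support. Since $d-2\ge(d-1)/2$, we obtain
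\[
 |k_x|_{L^1}\le C,\qquad|k_x|_{L^2}+|\widehat{k_x}|_{L^\infty}\le C\jx^{-\frac{d-1}2}.
\]
Consequently,
\[
 |k_x*c|_{L^2}+|k_x*c|_{L^\infty}\le C\jx^{-\frac{d-1}2}|c|_{L^2},\qquad|k_x*c|_{L^\infty}\le C\eta .
\]
As $d\ge3$, we can choose $\nu\in(0,p-2)$ with $(d-1)(p-\nu)>2d$. Then
\[
 \int|k_x*c|_{L^p}^p\,dx\le C\eta^\nu|c|_{L^2}^{p-\nu}\int\jx^{-\frac{(d-1)(p-\nu)}2}dx\le C\eta^\nu|c|_{L^2}^{p-\nu}.
\]
So the first expression has expected norm at most $C\eta^{\nu/p}$. For the second, we use the Burkholder--Davis--Gundy inequality at fixed $(t,x)$ and then Young's inequality in $t$. They bound the $p$-th moment of its norm by
\[
 C\int|k_x|_{L^2}^p\,dx\ \E|c|_{L^p}^p\le C\eta^{p-2}.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{LemIto}}
For subcritical exponents such formulas are known, see \cite{BRZ16,HRZ19}. The following argument includes the energy-critical exponent in every dimension.

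On $I=[0,T_n]$, interpolation and the Sobolev inequality give
\[
 X\in C(I;L^{\alpha+1})\cap L^2(I;W^{1,\alpha+1})\cap L^{2\alpha}(I\times\R^d),
\]
because $X\in S^1(I)\cap C(I;H^1)$, $\alpha+1\le2^*$ and $2\alpha\le2(d+2)/(d-2)$. The processes $X_\ve=\Pi_\ve X$ converge pathwise to $X$ in these spaces and in $C(I;H^1)$. The derivative $F'$ is continuous and $|F'(u)|\le C|u|^{\alpha-1}$. Hence
\begin{equation}\label{conv}
 F(X_\ve)\to F(X),\quad\Pi_\ve F(X)\to F(X)\qquad\text{in }L^2\big(I;W^{1,\frac{\alpha+1}\alpha}\big)\cap L^2(I\times\R^d).
\end{equation}

The functionals $m_w$, $\mathcal M_a$ and $H$ are $C^2$ on $H^1$, with derivatives uniformly continuous on bounded sets. So It\^o's formula applies to the $H^1$-valued semimartingale $X_\ve$. All terms containing $\mu$ or $G_k$ converge by dominated convergence, the stochastic integrals in $L^2(\Omega)$. For $H$, the only other term is
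\[
 \Re\big\langle-\Delta X_\ve+F(X_\ve),\,i(\Pi_\ve F(X)-F(X_\ve))\big\rangle .
\]
After one integration by parts, it tends to $0$ in $L^1(I)$ by \eqref{conv}. For $m_w$ and $\mathcal M_a$, the Laplacian gives the usual quadratic terms, which are continuous on $H^1$. By \eqref{conv}, the nonlinear terms converge to $0$ and to
\[
 \int\nabla a\cdot\Re\big(F(X)\nabla\ol X-X\nabla\ol{F(X)}\big)dx=\frac{\alpha-1}{\alpha+1}\int\Delta a\,|X|^{\alpha+1}dx,
\]
respectively.

It remains to identify the terms produced by $-\mu X\,dt+\sum_kG_kX\,d\beta_k$. The diffusion coefficients are immediate. The contribution to the drift of $\rho$ is $\sum_k|G_kX|^2-2\mu\rho=0$. The contributions to the drifts of $\jj$ and $\frac12|\nabla X|^2$ are
\begin{align*}
 \sum_k\Im\big(G_kX\nabla\ol{G_kX}\big)-2\mu\jj&=b\rho,\\
 \frac12\sum_k|\nabla(G_kX)|^2-\Re\big(\nabla(\mu X)\cdot\nabla\ol X\big)&=\frac12\sum_k|\nabla G_k|^2\rho+b\cdot\jj .
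\end{align*}
The contribution to the drift of $\rho^{(\alpha+1)/2}/(\alpha+1)$ is $\frac{\alpha-1}2\sum_k(\Re G_k)^2|X|^{\alpha+1}$. This proves \eqref{Itom}--\eqref{ItoH}. The stochastic integrands are bounded on $[0,T_n]$, so the stochastic integrals are martingales.\qed

\subsection{Proof of Lemma \ref{LemStab}}
Let $u$ solve \eqref{NLS} and put $\widetilde v=v-\Psi$. Then $\partial_t\widetilde v=-i\Delta\widetilde v+iF(v)$ and $\widetilde v(t_0)=v_0$. H\"older's inequality gives
\begin{equation}\label{Hold}
 \||f|^{\alpha-1}h\|_{L^{p'}_{t,x}}\le\|f\|_Z^{\alpha-1}\|h\|_{L^p_{t,x}} .
\end{equation}
Divide $I$ into intervals $I_l=[r_l,r_{l+1}]$ on which $\|u\|_Z+\|v\|_Z$ is below a small constant. Their number is bounded in terms of $M$. By the Strichartz estimates and \eqref{Hold},
\[
 \|\widetilde v-u\|_{S^0(I_l)}\le C|(\widetilde v-u)(r_l)|_2+\tfrac12\big(\|\widetilde v-u\|_{S^0(I_l)}+\|\Psi\|_{L^p(I\times\R^d)}\big),
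\]
and in case $(i)$ also
\[
 \|\widetilde v\|_{S^1(I_l)}\le C|\widetilde v(r_l)|_{H^1}+\tfrac12\big(\|\widetilde v\|_{S^1(I_l)}+\|\Psi\|_{S^1(I)}\big).
\]
Iterating the first inequality gives
\begin{equation}\label{L2stab}
 \|v-u\|_{L^p(I\times\R^d)}\le C_E\|\Psi\|_{L^p(I\times\R^d)},
\end{equation}
which proves $(ii)$. Iterating the second gives the $S^1$ bound in $(i)$, and in the same way $\|u\|_{S^1(I)}\le C_E$.

Suppose now that $\|\Psi\|_{S^1(I)}\le\ve_0$. If $\alpha<1+4/(d-2)$, interpolate \eqref{L2stab} with the bound on $v-u$ in $S^1\subset L^{2(d+2)/(d-2)}_{t,x}$. This gives $\|v-u\|_{Z(I)}\le1$ for small $\ve_0$.

If $\alpha=1+4/(d-2)$, then $\widetilde v$ solves \eqref{NLS} up to the error $i(F(v)-F(\widetilde v))$. By \eqref{Hold} and the local H\"older continuity of $F'$,
\[
 \|\nabla(F(v)-F(\widetilde v))\|_{L^{p'}(I\times\R^d)}\le C_E\ve_0^{\min\{1,\alpha-1\}} .
\]
We use the energy-critical stability theorem, valid for all $d\ge3$; see \cite{TV05} and \cite[Theorem 3.8]{KV13}. It states that an approximate solution with given bounds in $L^\infty_t\dot H^1$ and $Z$ is as close as desired in $Z$ to the exact solution with the same data, provided the gradient of the error is small enough in a dual Strichartz norm. The required smallness depends only on those bounds and on the desired distance. So again $\|v-u\|_{Z(I)}\le1$ for small $\ve_0$.

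In both cases $\|v\|_{Z(I)}\le M+1$.\qed

\end{document}
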